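\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sJ}{\mathsf{J}}

\begin{document}

\title{\bf A Hadamard instability for the variational wave equation in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the conservative continuation of solutions of the variational wave equation past blow-up is ill-posed in dimension $d\geqslant2$. Take any smooth planar solution that blows up and avoids the critical points of the wave speed. Then there are smooth initial perturbations of transverse frequency $\eta$ and size $e^{-\alpha\sqrt\eta}$ that grow to size $\eta^{-m}$ just after the blow-up time. Hence the flow is not H\"older continuous from any Sobolev space to $L^1$. The order $\sqrt\eta$ is sharp.
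\end{abstract}

\tableofcontents

\section{Introduction}

We study the variational wave equation
\begin{equation}\label{VWE}
u_{tt}-c(u)\,\mathrm{div}\left(c(u)\nabla u\right)=0\qquad\text{in }(0,T)\times\T^d,
\end{equation}
where $\T=\R/\mathbb Z$ and the wave speed $c$ is positive. Smooth solutions develop singularities in finite time. For $d=1$ they can be continued, uniquely and stably, as weak solutions that conserve energy. Our aim is to prove that this continuation becomes unstable, in the sense of Hadamard, as soon as $d\geqslant2$, and to find the exact order of the instability.

Equation \eqref{VWE} is a model for orientation waves in nematic liquid crystals \cite{HS}, and its one-dimensional theory is well developed. Blow-up was proved in \cite{GHZ}, and dissipative solutions were obtained in \cite{ZZ,BH}. Conservative solutions were constructed in \cite{BZ,HR}. They are unique \cite{BCZ}, they depend on the data in a Lipschitz way for a suitable metric \cite{BC2}, and generically they are smooth outside finitely many curves of cusps \cite{BC1,BHY}. Guelmame and Vovelle treated the stochastically forced equation \cite{GV1} and its small-mass limit \cite{GV2}. The latter paper is our starting point. It is confined to $d=1$ because, as its authors point out, no global theory was available in higher dimensions, even without noise.

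For $d\geqslant2$, the literature we know concerns the formation of singularities. Blow-up is proved for radial solutions of \eqref{VWE} in \cite{HW}, and for small solutions of related two-dimensional equations in \cite{DWY}. Al\`i and Hunter \cite{AH} derived an asymptotic equation that includes transverse diffraction. For wave equations that form shocks, the blow-up of simple plane waves is stable under non-symmetric perturbations \cite{SHLW}. We know of no result on the transverse stability of \eqref{VWE} after the blow-up time. The norm inflation in \cite{GH}, for the Hunter--Saxton equation, concerns one-dimensional data of low regularity.

Let $\bar u(t,x)$ be a planar conservative solution with smooth data, which blows up at time $T_*$. We perturb its data at frequency $\eta$ in a second variable $y$. Theorem~\ref{thm:main} gives perturbations of size $e^{-\alpha\sqrt\eta}$, in any Sobolev norm, whose solutions move to an $L^1$ distance $\eta^{-m}$ from $\bar u$. This happens before any prescribed time $T>T_*$. The theorem concerns exact solutions of the nonlinear equation, and it requires no genericity of the singularity. Theorem~\ref{thm:sharp} shows that perturbations of size $e^{-\beta\sqrt\eta}$, with $\beta$ large, remain exponentially small through blow-up.

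The mechanism is the following. Just after $T_*$, the solution $\bar u$ has a cusp at which $c(\bar u)$ is locally minimal, and which acts as a wave guide. Take characteristic coordinates $(\tau,s)$ with the cusp at $s=0$. To leading order, the displacement $\xi\cos(\eta y)$ of the level sets of $u$ obeys
\begin{equation}\label{model}
\xi_{\tau\tau}-\xi_{ss}+\tfrac2s\,\xi_s+\eta^2s^2\xi=0 .
\end{equation}
This equation has the solution $\xi=\exp(\sqrt\eta\,\tau-\eta s^2/2)$, a growing corrugation of the cusp. The corresponding first variation of $u$ has infinite energy, so it is not excluded by energy estimates. We show that this mode exists on the true background. We then use the symplectic structure to show that smooth data at $t=0$ produce exponential growth. Finally, we sum the perturbation series until it reaches polynomial size.

Several tools come from elsewhere. The characteristic variables extend those of Bressan and Zheng \cite{BZ}. The upper bound combines Alinhac's good unknown \cite{Al} with the regularized energies used for weakly hyperbolic equations \cite{CJS}. The treatment of \eqref{model} is a Darboux transformation. The passage from linear to nonlinear growth adapts the expansions of Grenier \cite{Gr}, in a convergent form as in \cite{GN}. Measuring ill-posedness by the failure of H\"older continuity follows M\'etivier \cite{Me}. A growth rate of order $\sqrt\eta$ also occurs for the Prandtl equation \cite{GD}, for a different reason.

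Section~\ref{sec:main} introduces the characteristic system and states the results. Section~\ref{sec:planar} locates the unstable cusp. Sections~\ref{sec:upper} and~\ref{sec:lower} bound the linearized flow from above and from below, and Section~\ref{sec:nonlinear} proves the two theorems. Appendix~\ref{app} relates the characteristic system to \eqref{VWE}.

\section{The equations and main results}\label{sec:main}

\subsection{The variational wave equation}

We assume that $c$ is real-analytic on $\R$, with
\begin{equation*}
0<c_1\leqslant c\leqslant c_2,\qquad |c'|\leqslant c_3,
\end{equation*}
and we set $h=c'/(4c)$. We take $d=2$, with variables $(x,y)\in\T^2$. The results extend to $d>2$ by considering solutions that do not depend on the other variables. The initial conditions are $u=u_0$ and $u_t=u_1$ at $t=0$. The energy density is $e=\frac12(u_t^2+c(u)^2|\nabla u|^2)$, with initial value $e_0$.

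\begin{definition}[Conservative solution]\label{def:cons}
Let $\Omega=\{0\leqslant t\leqslant\mathsf T(x,y)\}$, with $\mathsf T>0$ continuous on $\T^2$. A continuous function $u\in H^1(\Omega)$ with $u(0)=u_0$ is a conservative solution in $\Omega$ if
\begin{gather*}
\int_\Omega\left(u_t\varphi_t-c^2\nabla u\cdot\nabla\varphi-cc'|\nabla u|^2\varphi\right)+\int_{\T^2}u_1\varphi(0)=0,\\
\int_\Omega\left(e\,\varphi_t-c^2u_t\nabla u\cdot\nabla\varphi\right)+\int_{\T^2}e_0\,\varphi(0)=0,
\end{gather*}
for every $\varphi\in C^1(\R\times\T^2)$ that vanishes on $\{t=\mathsf T\}$.
\end{definition}

\subsection{A system in characteristic coordinates}

We parametrize the graph of $u$ by a map $Z=(t,x,u)$ of the variables $(X,Y,y)$, where the level sets of $X$ and $Y$ are characteristic. We write $\partial_+=\partial_X$, $\partial_-=\partial_Y$, and $D$ for the derivative in $y$ at fixed $(X,Y)$. The subscripts in $u_t,u_x,u_y$ always denote derivatives in the variables $(t,x,y)$.

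For $Dt$ and $Dx$ small, let $\lambda_\pm$ be the roots close to $\pm c(u)$ of
\begin{equation}\label{roots}
\lambda^2=c^2\left(1+(Dx-\lambda Dt)^2\right),
\end{equation}
and set $p_\pm=Dx-\lambda_\pm Dt$, $\Lambda=\lambda_+-\lambda_-$ and $\kappa=1-c^2(Dt)^2$. The unknown $V=(Z,a_\pm,b_\pm)$ solves
\begin{subequations}\label{S}
\begin{gather}
\partial_\pm Z=E_\pm:=\left(a_\pm^2,\ \lambda_\pm a_\pm^2,\ a_\pm b_\pm\right),\label{Sa}\\
\partial_\mp a_\pm=\sigma a_\mp,\qquad \partial_\mp b_\pm=\sigma b_\mp+\rho\, a_\mp,\label{Sb}
\end{gather}
\end{subequations}
where
\begin{equation}\label{sigma}
\sigma=\frac{a_-\ell_+-a_+\ell_-}{2\Lambda},\qquad
\ell_\pm=\mp\frac{2}{\kappa\Lambda}\left[cc'(1+p_\mp^2)b_\pm+c^2p_\mp\left(a_\pm D\lambda_\pm\pm2\Lambda Da_\pm\right)\right].
\end{equation}
The function $\rho$ is defined in Appendix~\ref{app}. The gradient of $u$ is given by $a_+a_-(u_t,u_x,u_y)=(G^t,G^x,G^y)$, with
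\begin{equation*}
G^t=\frac{\lambda_+a_+b_--\lambda_-a_-b_+}{\Lambda},\qquad G^x=\frac{a_-b_+-a_+b_-}{\Lambda},\qquad G^y=a_+a_-Du-G^tDt-G^xDx .
\end{equation*}

Outside the appendix we need only two facts about $\rho$. First, like $\sigma$, it is analytic in $(u,DZ,a_\pm,b_\pm)$ and affine in the $D$-derivatives of these quantities. In particular it is regular where $a_+a_-=0$. Second, with $\Sigma=a_-b_++a_+b_-$, we have
\begin{equation}\label{structure}
\lambda_\pm=\pm c,\qquad\sigma=-h\Sigma,\qquad\rho=c^2DG^y,
\end{equation}
up to terms that are at least quadratic in $D$-derivatives.

The initial conditions are imposed on the line $X+Y=0$, where $x=X$:
\begin{equation}\label{IC}
Z=(0,X,u_0),\qquad a_\pm=(2c(u_0))^{-1/2},\qquad b_\pm=a_\pm\left(u_1\pm c(u_0)\partial_xu_0\right).
\end{equation}
The shift $(X,Y)\mapsto(X+1,Y-1)$ adds $1$ to $x$ and preserves the other unknowns. We identify points that differ by this shift.

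\subsection{Planar solutions and characteristic solutions}

Fix $\bar u_0,\bar u_1\in C^\infty(\T)$, functions of $x$ alone. Then \eqref{S} reduces to
\begin{equation}\label{P}
\partial_\pm Z=\left(a_\pm^2,\pm ca_\pm^2,a_\pm b_\pm\right),\qquad\partial_\mp(a_\pm,b_\pm)=-h\Sigma\,(a_\mp,b_\mp),
\end{equation}
which is the system of \cite{BZ} in other unknowns. By Lemma~\ref{lem:planar}, it has a global smooth solution $\bar V$, with time component $\bar t$. This solution parametrizes the planar conservative solution $\bar u(t,x)$. The function $\bar u$ is smooth until the time
\begin{equation*}
T_*=\inf\{\bar t(X,Y):\ \bar a_+\bar a_-=0\},
\end{equation*}
at which its gradient blows up. We fix $T>0$ and assume
\begin{equation}\label{H}
c'(\bar u)\neq0\quad\text{on }[0,T]\times\T .
\end{equation}
This holds for every $T$ if $c'$ has no zeros.

For $\eps_0>0$ and $\Theta>0$, we define a time function and a compact domain by
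\begin{equation*}
\vartheta=\bar t+\eps_0(X+Y),\qquad\cD_\Theta=\{X+Y\geqslant0,\ \vartheta\leqslant\Theta\}.
\end{equation*}
In the coordinates $\vartheta$ and $r=X-Y\in\R/2\mathbb Z$ we have $\partial_\pm=(\bar a_\pm^2+\eps_0)\partial_\vartheta\pm\partial_r$.

\begin{pro}[From $V$ to $u$]\label{pro:euler}
Let $V$ be a $C^2$ solution of \eqref{S}--\eqref{IC} on $\cD_\Theta\times\T$, with $Dt$ and $Dx$ small, $c'(u)\neq0$ and $a_\pm^2+b_\pm^2>0$. Then the image of $(t,x,y)$ is a domain $\Omega$ as in Definition~\ref{def:cons}, and $V$ parametrizes the graph of a conservative solution $u\in C^{1/2}(\Omega)$.
\end{pro}

We call $u$ a \emph{characteristic solution} if, in addition, $V$ is bounded and holomorphic in $y$ on a complex strip.

\begin{remark}[Uniqueness]
The data determine such a $V$. Indeed, let $M(\vartheta,\varrho)$ be the supremum of the difference of two solutions $(Z,DZ,a_\pm,b_\pm)$ at level $\vartheta$, on the strip of width $\varrho$. Integration along characteristics and Cauchy's estimate give $M(\vartheta,\varrho)\leqslant C(\varrho'-\varrho)^{-1}\int_0^\vartheta M(\cdot,\varrho')$ for small $\varrho<\varrho'$. Iterating $n$ times with equal steps gives $M(\vartheta,\varrho/2)\leqslant C(C\vartheta/\varrho)^n$. So the difference vanishes for small $\vartheta$, on the whole strip by analyticity, and the argument can be repeated.
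\end{remark}

\subsection{The instability}

We consider the initial data
\begin{equation}\label{data}
(u_0,u_1)=(\bar u_0,\bar u_1)(x)+(w_0,w_1)(x)\cos(\eta y),\qquad\eta\in2\pi\N,\quad w_0,w_1\in C^\infty(\T).
\end{equation}

\begin{thm}[Instability past blow-up]\label{thm:main}
Assume \eqref{H} and $T_*<T$. There exist $\alpha>0$ and $m\in\N$ with the following property. For every $k\in\N$ and every sufficiently large $\eta$, there are $w_0,w_1$ with
\begin{equation*}
\|(w_0,w_1)\|_{H^k(\T)}\leqslant e^{-\alpha\sqrt\eta},
\end{equation*}
such that the data \eqref{data} have a characteristic solution $u$ in a domain $\Omega\subset[0,T]\times\T^2$, and
\begin{equation*}
\|u-\bar u\|_{L^1(\Omega)}\geqslant\eta^{-m},\qquad\|D^mZ\|_{L^\infty}\geqslant\eta .
\end{equation*}
\end{thm}

It follows that no estimate
\begin{equation*}
\|u-\bar u\|_{L^1(\Omega)}\leqslant C\,\|(u_0-\bar u_0,u_1-\bar u_1)\|_{H^k(\T^2)}^{\theta}
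\end{equation*}
holds for characteristic solutions near $\bar u$, whatever $k$ and $\theta>0$. The modulus of continuity of the flow is at best logarithmic. The estimate still fails if the norm of the data includes a Gevrey weight $\exp(|\partial_y|^{1/s})$ with $s>2$. Moreover, the map that sends the data to the parametrization $Z$ is unbounded from every $C^\infty$ neighbourhood of $(\bar u_0,\bar u_1)$ to $C^m$.

\begin{thm}[Sharpness]\label{thm:sharp}
Assume \eqref{H}. There exists $\beta>0$ with the following property. If $\eta$ is sufficiently large and $\|(w_0,w_1)\|_{H^7(\T)}\leqslant e^{-\beta\sqrt\eta}$, then the data \eqref{data} have a characteristic solution in a domain that contains $[0,T]\times\T^2$, and $\|u-\bar u\|_{L^\infty}\leqslant e^{-\sqrt\eta}$.
\end{thm}

\begin{remark}[Scope]
In Theorem~\ref{thm:main} the domain $\Omega$ depends on $\eta$, and its upper boundary is a graph rather than a time slice. We do not prove a deviation of order one, nor the non-existence of weak solutions. Dissipative solutions are not considered.
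\end{remark}

\begin{remark}[Notations]
In Sections~\ref{sec:planar}--\ref{sec:lower}, the symbols $a_\pm,b_\pm,c,h,G^t,G^x$ refer to $\bar V$, and $\cD=\cD_\Theta$. We write $A\preceq B$ if $A\leqslant\eta^pB$ for all large $\eta$, with an exponent $p$ that depends neither on $\eta$ nor on the perturbation. The constants $C$ and $c_*>0$ may change from line to line and are independent of $\eta$.
\end{remark}

\section{The planar solution}\label{sec:planar}

\begin{lem}[Global bounds]\label{lem:planar}
The problem \eqref{P}, \eqref{IC} has a smooth solution on $\{X+Y\geqslant0\}$. It satisfies $a_\pm^2+b_\pm^2>0$ and $X+Y\leqslant2c_2\bar t$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Without the equation for $\partial_-Z$, the system is semilinear and diagonal, hence locally solvable. The omitted equation propagates by \eqref{defect}. The functions $\mathsf e_\pm=c(a_\pm^2+b_\pm^2)$ satisfy
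\begin{equation*}
\partial_-\mathsf e_++\partial_+\mathsf e_-=0,\qquad|\partial_\mp\mathsf e_\pm|\leqslant C\mathsf e_+\mathsf e_- .
\end{equation*}
Integrate the first relation over the backward characteristic triangle with apex $(X,Y)$. This bounds $\int\mathsf e_+\ud X+\int\mathsf e_-\ud Y$, taken along its two sides, by $C(X+Y)$. The second relation then gives $|\log\mathsf e_\pm|\leqslant C(1+X+Y)$, so the solution is global. Finally, $x$ varies by $X+Y$ along the base of the triangle, and by at most $c_2\bar t$ along each side.
\end{proof}

The next lemma shows that blow-up always produces a cusp at which the speed is minimal.

\begin{lem}[Existence of a guiding cusp]\label{lem:cusp}
Assume \eqref{H} and $T_*<T$. After possibly changing $x$ into $-x$, there is a point $P_1$ with $T_*<\bar t(P_1)<T$ at which
\begin{equation*}
a_+=0,\qquad a_-\neq0,\qquad\partial_+a_+>0>\partial_-a_+ .
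\end{equation*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cusp}]
The reflection $x\mapsto-x$ exchanges the two families, so we may assume that $a_+$ vanishes somewhere on $\{\bar t=T_*\}$. Where $b_+\ne0$, the ratio $q=a_+/b_+$ satisfies
\begin{equation}\label{riccati}
\partial_-q=-h\left(a_-^2-q^2b_-^2\right).
\end{equation}
Let $\theta>0$ be small, and let $P$ be a zero of $a_+$ with $\bar t(P)\leqslant T_*+\theta$. Consider the line through $P$ on which $X$ is constant. On this line $a_-^2\ud Y=\ud\bar t$, and $\int b_-^2\ud Y\leqslant C$. Hence, as long as $|\bar t-\bar t(P)|\leqslant2\theta$, the function $q$ stays finite and
\begin{equation*}
q=-\int_Ph\,\ud\bar t+O\left(|\bar t-\bar t(P)|^2\right).
\end{equation*}
At the level $\bar t(P)-2\theta<T_*$ we have $a_+>0$. Therefore $hb_+>0$ on this part of the line. It follows that $\partial_-a_+(P)=-hb_+a_-^2\leqslant0$, with equality only if $a_-(P)=0$. It also follows that $a_+$ is negative somewhere on each level set $\{\bar t=t_1\}$ with $T_*<t_1<T_*+\theta$.

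On a level set below $T_*$ we have $\ud x=2ca_+^2\ud X$, so the maximum of $a_+^2$ there is at least $1/(2c_2)$. By compactness, $a_+$ is positive at some point of $\{\bar t=T_*\}$. Moving from this point in the direction $\partial_+$, we see that $a_+$ is positive somewhere on $\{\bar t=t_1\}$ for all $t_1$ slightly larger than $T_*$.

By Sard's theorem, we can choose such a $t_1$ to be a regular value both of $\bar t$ and of its restriction to the smooth curve $\{a_+=0,\ a_-\neq0,\ \bar t<T\}$. Then $\{\bar t=t_1\}$ is a smooth graph over $r$. At each zero of $a_+$ on this graph we have $a_-\neq0$, the tangent is $\partial_+$, and $\partial_+a_+\neq0$. We take for $P_1$ a zero at which $a_+$ passes from negative to positive values as $r$ increases.
\end{proof}

\section{Estimates for the linearized system}\label{sec:upper}

A dot denotes the linearization at $\bar V$ of an expression in \eqref{P}. By \eqref{structure}, the linearization of \eqref{S} at frequency $\eta$, with source terms $F$, is
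\begin{equation}\label{L}
\begin{gathered}
\partial_\pm\dot Z=\dot E_\pm+F^Z_\pm,\qquad\partial_\mp\dot a_\pm=-(h\Sigma a_\mp)^{\boldsymbol\cdot}+F^a_\pm,\\
\partial_\mp\dot b_\pm=-(h\Sigma b_\mp)^{\boldsymbol\cdot}-\eta^2c^2a_\mp\phi+F^b_\pm,\qquad\phi:=a_+a_-\dot u-G^t\dot t-G^x\dot x .
\end{gathered}
\end{equation}
Where $a_+a_-\ne0$, the function $w=\phi/(a_+a_-)$ is the variation of $u$ at fixed $(t,x)$.

We call a smooth closed curve in $\cD$ \emph{spacelike} if it is a graph with $\ud Y/\ud X<0$. The initial line is an example. For $F=0$, the system \eqref{L} has a unique smooth solution in $\cD$ for any smooth data on a spacelike curve that are compatible with the tangential derivative of $\dot Z$. This follows as in Lemma~\ref{lem:planar}, from the linearization of \eqref{defect}.

\begin{lem}[Regularity]\label{lem:reg}
Let $\cC\subset\cD$ be spacelike, and let $\dot V$ be a smooth solution of \eqref{L}. For every $N\geqslant 0$,
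\begin{equation*}
\|\dot V\|_{C^N(\cD)}\leqslant C(1+\eta^2)^N\left(\|\dot V\|_{C^N(\cC)}+\|F\|_{C^N(\cD)}+\eta^2\|\phi\|_{C^0(\cD)}\right).
\end{equation*}
If $\cC$ is the initial line, the same estimate holds on every $\cD_\vartheta$ with $\vartheta\leqslant\Theta$, with the same constant.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Regard $\eta^2\phi$ as a source. The usual estimate along characteristics bounds $\|\dot V\|_{C^i}$ by $C(\|\dot V\|_{C^i(\cC)}+\|F\|_{C^i}+\eta^2\|\phi\|_{C^i})$. Both first derivatives of $\dot Z$ are given by \eqref{L}, so $\|\phi\|_{C^{i+1}}\leqslant C(\|\dot V\|_{C^i}+\|F\|_{C^i})$. We conclude by induction on $i$.
\end{proof}

For functions of $r$, we set
\begin{equation*}
\|f\|_\eta=\sum_{i=0}^5(1+|\eta|)^{5-i}\|\partial_r^if\|_{L^2},\qquad[\dot V]_\eta=(1+|\eta|)\|\dot Z\|_\eta+\|(\dot a_\pm,\dot b_\pm)\|_\eta ,
\end{equation*}
and we define $[F]_\eta$ in the same way.

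\begin{pro}[Upper bound]\label{pro:upper}
There are constants $C_0,C,p$ with the following property. Let $\eps\in(0,1]$, and assume that $\eta=0$ or $\eps|\eta|\geqslant1$. Set $\omega=C_0(\eps|\eta|+\eps^{-1})$. Then every smooth solution of \eqref{L} satisfies, for $\vartheta\leqslant\Theta$,
\begin{equation*}
[\dot V(\vartheta)]_\eta\leqslant C\eps^{-p}\left(e^{\omega\vartheta}[\dot V(0)]_\eta+\int_0^\vartheta e^{\omega(\vartheta-\vartheta')}[F(\vartheta')]_\eta\,\ud\vartheta'\right).
\end{equation*}
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
The case $\eta=0$ is the standard energy estimate, so let $\eta\geqslant\eps^{-1}$.

\textbf{Step 1. New unknowns.} Define
\begin{equation*}
A_\pm=(a_\pm^2+\eps^2)^{1/2},\qquad R_\pm=\frac{a_\pm b_\pm}{A_\pm^2},\qquad e_\pm=b_\pm-a_\pm R_\pm=\frac{\eps^2b_\pm}{A_\pm^2}.
\end{equation*}
For any first derivative $\partial$, we have $A_\pm|R_\pm|+A_\pm^2|\partial R_\pm|+|\partial A_\pm|\leqslant C$. We also have $A_\pm|e_\pm|\leqslant C\eps$. Set
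\begin{gather*}
z_\pm=\tfrac12(\dot t\pm\dot x/c),\qquad w^\eps=\dot u-R_+z_+-R_-z_-,\\
U_\pm=A_\pm(\dot b_\pm-R_\pm\dot a_\pm),\qquad U_0=\eta cA_+A_-w^\eps,\qquad U=(\dot a_\pm,\eta z_\pm,U_\pm,U_0).
\end{gather*}
Then $\eta A_+A_-|\dot u|\leqslant C|U|$. Since $\eps\eta\geqslant1$, we get
\begin{equation}\label{inverse}
|\dot u|+|\dot b_\pm|+\eta A_\pm|\dot u|\leqslant C\eps^{-1}|U| .
\end{equation}
The norms $[\dot V]_\eta$ and $\|U\|_\eta$ are equivalent up to powers of $\eps$. Moreover,
\begin{equation}\label{phieps}
\phi=a_+a_-w^\eps-a_-e_+z_+-a_+e_-z_- .
\end{equation}

\textbf{Step 2. The system for $U$.} We omit $F$, which contributes sources of norm at most $C\eps^{-p}[F]_\eta$. We write $\simeq$ for equality up to terms bounded by $C(\eps\eta+\eps^{-1})|U|$. From the equations for $\dot t$ and $\dot x$,
\begin{equation*}
|\partial_\pm z_\pm-2a_\pm\dot a_\pm|+|\partial_\pm z_\mp|\leqslant C|a_\pm|\left(|\dot u|+|\dot x|\right).
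\end{equation*}
Together with \eqref{inverse}, this gives $\partial_\mp(\eta z_\pm)\simeq0$. Also $\partial_\mp\dot a_\pm\simeq0$. By \eqref{phieps} and $a_\mp^2/A_\mp=A_\mp+O(\eps)$,
\begin{equation*}
\partial_\mp U_\pm\simeq-\eta^2c^2A_\pm a_\mp\phi\simeq-\eta c\,a_\pm A_\mp U_0 .
\end{equation*}
Next,
\begin{equation*}
\partial_\pm w^\eps=\tfrac{a_\pm}{A_\pm}U_\pm+e_\pm\dot a_\pm-(\partial_\pm R_+)z_+-(\partial_\pm R_-)z_-+O\left((|R_+|+|R_-|)|a_\pm|(|\dot u|+|\dot x|)\right).
\end{equation*}
Multiplying by $\eta cA_+A_-$ and using \eqref{inverse}, we obtain
\begin{equation*}
(\partial_++\partial_-)U_0\simeq\eta c\left(a_+A_-U_++a_-A_+U_-\right).
\end{equation*}

\textbf{Step 3. Energy estimate.} The system for $U$ has a diagonal principal part, independent of $\eps$ and $\eta$, with positive coefficients in front of $\partial_\vartheta$. Its terms of order $\eta$, displayed above, are skew-symmetric. So the $L^2$ norm of $U$ grows at a rate at most $C(\eps\eta+\eps^{-1})$.

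Now divide by the coefficients of $\partial_\vartheta$ and differentiate $i\leqslant5$ times in $r$. The function $\partial_r^iU$ solves the same system up to a bounded term of order zero, with an extra source bounded by $C\eps^{-p}\eta\sum_{i'<i}|\partial_r^{i'}U|$. The weights in $\|\cdot\|_\eta$ absorb the factor $\eta$. Duhamel's formula and induction on $i$ finish the proof.
\end{proof}

\section{The unstable mode}\label{sec:lower}

In this section we assume \eqref{H} and $T_*<T$, and we take $F=0$. We choose $\eps_0$ and $\Theta$ so that $\vartheta(P_1)<\Theta<T$. A solution of \eqref{L} is called \emph{normalized, with data $\mathbf w=(w_0,w_1)$}, if its initial values are the linearization of \eqref{IC} in the direction $\mathbf w$.

\begin{pro}[Lower bound]\label{pro:lower}
There is $\alpha_0>0$ with the following property. For every $k\geqslant2$ and every sufficiently large $\eta$, some normalized solution with smooth data satisfies $\|\mathbf w\|_{H^k}\leqslant1$ and $\|\phi\|_{C^0(\cD)}\geqslant e^{\alpha_0\sqrt\eta}$.
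\end{pro}

\subsection{Growth near the cusp}

\begin{lem}[Local growth]\label{lem:local}
There are $\alpha_1>0$ and a spacelike curve $\cC\subset\cD$ with the following property. For large $\eta$, the system \eqref{L} has a solution $\dot V^*$ such that $\|\dot V^*\|_{C^N(\cC)}\preceq1$ for each $N$, and $\|\phi^*\|_{C^0(\cD)}\geqslant e^{\alpha_1\sqrt\eta}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Near $P_1$, the set $\{a_+=0\}$ is a graph $Y=\psi(X)$ with $\psi'>0$. The systems \eqref{P} and \eqref{L} keep their form if $X$ is replaced by $\psi(X)$ and $(a_+,b_+)$ is divided by $\sqrt{\psi'}$. We make this change locally, move $P_1$ to the origin, and set $\tau=X+Y$, $s=X-Y$. Then $\partial_\pm=\partial_\tau\pm\partial_s$, and $a_+/s$ is smooth and does not vanish.

We work in the region $0\leqslant\tau\leqslant s_0/2$, $|s|\leqslant s_0-\tau$, for a small fixed $s_0$. We obtain $\cC$ by modifying a level curve of $\vartheta$ near $P_1$, so that it contains the base of this region. In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(|s|\leqslant s_0-\tau)$, and a prime on a function of $\tau$ denotes its derivative.

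\textbf{Step 1. A scalar equation.} Let $\dot V$ solve \eqref{L}. Then $\bar V+\delta\dot V\cos(\eta y)$ solves \eqref{S} up to $O(\delta^2)$. So, for $s\neq0$, the function $w$ solves the linearization of \eqref{VWE}, which has the form
\begin{equation*}
w_{tt}-(c^2w_x)_x+\mathsf Vw+\eta^2c^2w=0,
\end{equation*}
with $\mathsf V$ independent of $\eta$. The function $\bar u_x$ solves the same equation with $\eta=0$. Hence $\xi=w/\bar u_x$ satisfies
\begin{equation*}
(\bar u_x^2\xi_t)_t-(c^2\bar u_x^2\xi_x)_x+\eta^2c^2\bar u_x^2\xi=0.
\end{equation*}
Note that $\xi=\phi/G^x$ is smooth across $s=0$, because $G^x\neq0$ there. Define smooth functions $f$ and $n$ by
\begin{equation*}
e^{2f}=c\,s^2\bar u_x^2,\qquad n=\eta\,|ca_+a_-/s| .
\end{equation*}
The function $n/\eta$ is positive and independent of $\eta$. In the coordinates $(\tau,s)$ the equation becomes
\begin{equation}\label{xi}
\xi_{\tau\tau}+2f_\tau\xi_\tau-\xi_{ss}+\left(\tfrac2s-2f_s\right)\xi_s+s^2n^2\xi=0 .
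\end{equation}

We claim that $f_s=0$ on $s=0$. Write $a_+/b_+=sq_1$. By \eqref{riccati},
\begin{equation*}
q_1=ha_-^2+s(\partial_\tau-\partial_s)q_1+O(s^2).
\end{equation*}
Thus, on $s=0$, we have $q_1=ha_-^2$ and $2\partial_sq_1=\partial_+(ha_-^2)$. The last quantity vanishes, since $\partial_+u=\partial_+a_-=0$ when $a_+=0$. Now
\begin{equation*}
2\sqrt c\,s\bar u_x=c^{-1/2}\left(1/q_1-sb_-/a_-\right),
\end{equation*}
and $\partial_su=-a_-b_-/2$ on $s=0$. So $f_s=ha_-b_--q_1b_-/a_-=0$ there, as claimed. We can therefore write $f_s=sg$ with $g$ smooth.

\textbf{Step 2. A Darboux transformation.} By \eqref{xi}, $\xi_s$ vanishes on $s=0$. Hence
\begin{equation*}
\chi=(s^{-1}\partial_s+n)\xi
\end{equation*}
is smooth. Substituting $\xi_s=s(\chi-n\xi)$ into \eqref{xi}, we find
\begin{equation}\label{xi2}
\xi_{\tau\tau}+2f_\tau\xi_\tau=\tilde n\,\xi+s\chi_s-\chi-s^2(n-2g)\chi,\qquad\tilde n=n-sn_s-2s^2gn .
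\end{equation}
Set $\xi_0(\tau)=\xi(\tau,0)$ and $\nu(\tau)=n(\tau,0)$. At $s=0$, equation \eqref{xi2} reads
\begin{equation}\label{ode}
\xi_0''=\nu\xi_0-\chi(\tau,0)+O(|\xi_0'|).
\end{equation}
Applying $s^{-1}\partial_s+n$ to \eqref{xi2} gives
\begin{equation}\label{chi}
\chi_{\tau\tau}-\chi_{ss}+(s^2n^2+2n)\chi=\mathcal R,
\end{equation}
where
\begin{equation*}
\mathcal R=-2f_\tau\chi_\tau+2sg\chi_s+(4g+2sg_s-2sn_s)\chi+2(n_\tau-g_\tau)\xi_\tau+(n_{\tau\tau}+2f_\tau n_\tau+\tilde n_s/s)\xi .
\end{equation*}
Since $\tilde n_s/s=-n_{ss}-4gn-2s(gn)_s=O(\eta)$, we have
\begin{equation*}
|\mathcal R|\leqslant C\left(|\chi_\tau|+|\chi_s|+(1+\eta|s|)|\chi|+\eta|\xi_\tau|+\eta|\xi|\right).
\end{equation*}

\textbf{Step 3. The stable part.} Define $I\geqslant0$ and $M$ by
\begin{equation*}
\eta^{3/2}I^2=\int\left(\chi_\tau^2+\chi_s^2+(s^2n^2+2n)\chi^2\right)\ud s,\qquad M=I+\sqrt\eta\,|\xi_0|+|\xi_0'| .
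\end{equation*}
We recover $\xi$ by integrating $\xi_s+sn\xi=s\chi$ from $s=0$. The kernel of this integration is bounded by $|s'|\exp(-c_*\eta(s^2-s'^2))$, for $s'$ between $0$ and $s$. Its integral in either variable is at most $C/\eta$. Schur's test gives
\begin{equation*}
\eta\|\xi\|\leqslant C\left(\eta^{3/4}|\xi_0|+\|\chi\|\right).
\end{equation*}
The function $\xi_\tau$ solves the same equation with $\chi$ replaced by $\chi_\tau-n_\tau\xi$, so
\begin{equation*}
\eta\|\xi_\tau\|\leqslant C\left(\eta^{3/4}|\xi_0'|+\|\chi_\tau\|+\eta\|\xi\|\right).
\end{equation*}
Therefore $\|\mathcal R\|\leqslant C\eta^{3/4}M$. The lateral boundaries are characteristic, so the energy inequality for \eqref{chi} yields
\begin{equation}\label{stable}
I'\leqslant CM .
\end{equation}

\textbf{Step 4. The unstable part.} Let $\Gamma$ be the decaying solution of $-\Gamma''+(s^2+3)\Gamma=\delta_0$ on $\R$. It is positive, even and decreasing on $(0,\infty)$, and both $\Gamma$ and $\Gamma'$ decay exponentially. Let $\Gamma_\eta$ be the product of $\nu^{-1/2}\Gamma(\sqrt\nu s)$ with a fixed cut-off, equal to $1$ near $s=0$ and supported in $|s|<s_0/2$. Then
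\begin{equation*}
\|\partial_\tau\Gamma_\eta\|\leqslant C\eta^{-3/4},\qquad\||s|^i\Gamma_\eta\|\leqslant C\eta^{-3/4-i/2}\quad(0\leqslant i\leqslant3).
\end{equation*}
Since $n-\nu=O(\eta|s|)$, it follows that
\begin{equation*}
\left(-\partial_s^2+s^2n^2+2n+\nu\right)\Gamma_\eta=\delta_0+O_{L^2}(\eta^{-1/4}).
\end{equation*}
Set
\begin{equation*}
B_0=\xi_0-\langle\chi,\Gamma_\eta\rangle,\qquad B_1=\xi_0'-\langle\chi_\tau,\Gamma_\eta\rangle,\qquad B_\pm=B_1\pm\sqrt\nu B_0 .
\end{equation*}
We have $\|\chi\|\leqslant C\eta^{1/4}I$ and $\|\chi_\tau\|\leqslant\eta^{3/4}I$. Hence $M$ is comparable to $I+|B_+|+|B_-|$, and $B_0'=B_1+O(\eta^{-1/2}M)$. By \eqref{chi},
\begin{equation*}
\langle\chi_{\tau\tau},\Gamma_\eta\rangle=-\chi(\tau,0)+\nu\langle\chi,\Gamma_\eta\rangle+O(M).
\end{equation*}
When we subtract this from \eqref{ode}, the term $\chi(\tau,0)$ cancels. This gives $B_1'=\nu B_0+O(M)$, and so
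\begin{equation}\label{Bpm}
B_\pm'=\pm\sqrt\nu\,B_\pm+O(M).
\end{equation}

\textbf{Step 5. Choice of the data.} Let $\Phi\in C_c^\infty((1,2))$ be non-negative and not identically zero. We define $\dot V^*$ by the following data on $\cC$:
\begin{equation*}
\dot Z=0,\qquad\dot a_\pm=0,\qquad a_+\dot b_+=a_-\dot b_-=\bar u_x\,\Phi\big(\sqrt{\nu(0)}\,s\big),
\end{equation*}
with $\dot b_\pm=0$ outside the support of the right-hand side. These data are compatible with $\partial_s\dot Z=0$. Their $C^N$ norms are $\preceq1$, because $|a_+|\geqslant c_*\eta^{-1/2}$ on their support.

At $\tau=0$ we have $\xi=0$ and $\xi_\tau=\Phi(\sqrt\nu s)$. Therefore $I(0)\leqslant C$, $B_0(0)=0$, and
\begin{equation*}
B_1(0)=-\int_1^2\left(\frac{\Phi'(s)}{s}+\Phi\right)\Gamma\,\ud s+o(1)=\int_1^2\Phi\left(\left(\frac\Gamma s\right)'-\Gamma\right)\ud s+o(1).
\end{equation*}
The last integral is negative. So $I+|B_-|<K_0|B_+|$ at $\tau=0$, with $K_0$ independent of $\eta$. As long as this inequality holds, \eqref{stable} and \eqref{Bpm} give
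\begin{equation*}
|B_+|'\geqslant\left(\sqrt\nu-C(1+K_0)\right)|B_+|,\qquad\left(I+|B_-|\right)'\leqslant C(1+K_0)|B_+| .
\end{equation*}
For large $\eta$ the inequality therefore persists, and $|B_+(s_0/2)|\geqslant e^{c_*\sqrt\eta}$. Finally, Lemma~\ref{lem:reg} gives $|B_+|\preceq\|\phi^*\|_{C^3(\cD)}\preceq1+\|\phi^*\|_{C^0(\cD)}$.
\end{proof}

\subsection{Return to the initial time}

The solution $\dot V^*$ may already be large at $t=0$. In that case another solution must grow, as we now show by duality.

\begin{lem}[Conserved pairing]\label{lem:pairing}
Let $\dot V^*$ be a smooth solution of \eqref{L}, and let $\cC$ be spacelike. There is a normalized solution with the same function $\phi^*$, whose data $\mathbf w^*$ satisfy $\|\mathbf w^*\|_{H^N}\leqslant C_N\|\dot V^*\|_{C^{N+1}(\cD)}$ for all $N$. Moreover, for every normalized solution $\dot V$ with data $\mathbf w$,
\begin{equation*}
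\left|\int_\T(w_1w_0^*-w_1^*w_0)\,\ud x\right|\leqslant C\|\dot V\|_{C^0(\cC)}\|\dot V^*\|_{C^0(\cC)} .
\end{equation*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
\textbf{Step 1. A closed form.} Define
\begin{equation*}
\pi^\pm=\left(-\tfrac c2b_\mp^2,\ \pm\tfrac12b_\mp^2,\ ca_\mp b_\mp\right),\qquad\mathcal L=ca_+a_-b_+b_-,\qquad\mathsf f=-\tfrac{c'}2(a_-b_+-a_+b_-)^2 .
\end{equation*}
As functions of $(u,a_\pm,b_\pm)$, they satisfy
\begin{equation}\label{lagr}
\ud\mathcal L=\mathsf f\,\ud u+\pi^+\cdot\ud E_++\pi^-\cdot\ud E_-,\qquad\pi^\pm\cdot E_\pm=\mathcal L,\qquad\pi^\mp\cdot E_\pm=0 .
\end{equation}
If we add a term $\rho a_\mp$ to the equation for $b_\pm$ in \eqref{P}, a direct computation gives
\begin{equation}\label{EL}
\partial_+\pi^++\partial_-\pi^-=(0,0,\mathsf f)+2c\rho\,(-G^t,-G^x,a_+a_-).
\end{equation}
For two solutions of \eqref{L}, set $\varpi^\pm=\dot\pi^\pm\cdot\dot Z^*-\dot\pi^{*\pm}\cdot\dot Z$. We linearize \eqref{EL} with $\dot\rho=-\eta^2c^2\phi$. This shows that $\partial_+\varpi^++\partial_-\varpi^-$ is the antisymmetrization, in the two solutions, of
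\begin{equation*}
\dot{\mathsf f}\,\dot u^*+\dot\pi^+\cdot\dot E_+^*+\dot\pi^-\cdot\dot E_-^*-2\eta^2c^3\phi\phi^* .
\end{equation*}
The last term is symmetric. The sum of the others is symmetric too, as we see by taking the exterior derivative of the first identity in \eqref{lagr}. So the smooth form $\varpi=\varpi^-\ud X-\varpi^+\ud Y$ is closed on $\cD$. Its integral over $\cC$ equals its integral over the initial line. For two normalized solutions, the latter is $\int_\T(w_1w_0^*-w_1^*w_0)\,\ud x$.

\textbf{Step 2. Relabelling.} Let $\zeta(X)$ be smooth and periodic. Consider $\zeta\partial_+\bar V$, with $\frac12\zeta'(a_+,b_+)$ added to the components $(\dot a_+,\dot b_+)$. This is an infinitesimal change of the label $X$. It has $\phi=0$ and solves \eqref{L}. For this solution, taken as the starred one,
\begin{equation*}
\dot Z^*=\zeta E_+,\qquad\dot\pi^{*+}=\zeta\partial_+\pi^+,\qquad\dot\pi^{*-}=\partial_+(\zeta\pi^-).
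\end{equation*}
From \eqref{lagr} and \eqref{EL} we get $\varpi^-=-\partial_+(\zeta\pi^-\cdot\dot Z)$ and $\varpi^+=\partial_-(\zeta\pi^-\cdot\dot Z)$. So $\varpi$ is exact. The same holds for a change of the label $Y$.

Since $a_\pm\neq0$ on the initial line, we can subtract two such solutions from the given $\dot V^*$ so that $\dot t=\dot x=0$ there. This changes neither $\phi^*$ nor the integral of $\varpi$. The result is normalized, because the tangential equations for $\dot Z$ determine its initial values from
\begin{equation*}
w_0^*=\dot u,\qquad w_1^*=\left(c(a_+b_++a_-b_-)\right)^{\boldsymbol\cdot}.
\end{equation*}
Both estimates follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Let $K-1$ be the supremum of $\|\phi\|_{C^0(\cD)}$ over the normalized solutions with smooth data and $\|\mathbf w\|_{H^k}\leqslant1$. It is finite. By Lemma~\ref{lem:reg}, these solutions satisfy $\|\dot V\|_{C^0(\cD)}\preceq K$.

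Let $\dot V^*$ be given by Lemma~\ref{lem:local}, and set $K^*=1+\|\phi^*\|_{C^0(\cD)}$. Lemmas~\ref{lem:pairing} and~\ref{lem:reg} give
\begin{equation*}
\|\mathbf w^*\|_{H^{-k}}\preceq K,\qquad\|\mathbf w^*\|_{H^{3k}}\preceq K^* .
\end{equation*}
By interpolation, $\|\mathbf w^*\|_{H^k}\preceq(KK^*)^{1/2}$. By the definition of $K$, we obtain $K^*\preceq K^{3/2}(K^*)^{1/2}$. Hence $e^{\alpha_1\sqrt\eta}\leqslant K^*\preceq K^3$. The proposition follows with $\alpha_0=\alpha_1/4$, which does not depend on $k$.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

\subsection{The perturbation series}

Let $\mathbf w$ be smooth with $\|\mathbf w\|_{H^7}\leqslant1$, and consider the data \eqref{data} with $\delta\mathbf w$ in place of $\mathbf w$. We look for $V=\bar V+\sum_{j\geqslant1}\delta^jV_j$, and we set
\begin{equation*}
\sv=(V-\bar V,DZ)=\sum_{j\geqslant1}\delta^j\sv_j .
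\end{equation*}
The system \eqref{S} takes the form \eqref{L}, with $D^2$ in place of $-\eta^2$, and with sources
\begin{equation*}
F^Z=O(\sv^2),\qquad(F^a,F^b)=O(\sv^2)+O(\sv)D\sv .
\end{equation*}
Here each $O(\cdot)$ stands for a function that is smooth in $(X,Y)$ and holomorphic in $\sv$ near $0$.

We determine the $V_j$ recursively from \eqref{IC}, \eqref{Sb} and the equation for $\partial_+Z$. Each $V_j$ is smooth and contains only the harmonics $e^{il\eta y}$ with $|l|\leqslant j$. The equation for $\partial_-Z$ then holds at every order. Indeed, by \eqref{defect} the $t$ and $u$ components of its defect vanish. The $x$ component solves a homogeneous equation whose coefficient is $O(\delta)$, so it vanishes by induction on the order.

For $f=\sum_lf_l(r)e^{il\eta y}$, let $\|f\|=\sum_l\|f_l\|_{l\eta}$. We have $\|fg\|\leqslant C\|f\|\|g\|$, and $\|f\|$ controls the $C^4$ norm of $f$ in $(r,y)$, uniformly in $\eta$. Set $N_j(\vartheta)=\|\sv_j(\vartheta)\|$.

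\begin{lem}[Control by the first terms]\label{lem:series}
Let $\gamma\in(0,1]$, let $J\geqslant\gamma^{-2}$ be an integer, and set $\mu=4C_0\gamma\sqrt\eta$. There is $p$ such that the following holds for large $\eta$. If $R\geqslant\eta^p$ and $N_j(\vartheta)\leqslant(Re^{\mu\vartheta})^j$ on $[0,\Theta]$ for all $j\leqslant J$, then
\begin{equation*}
N_j(\vartheta)\leqslant\left(\eta^{3p}Re^{\mu\vartheta}\right)^j\qquad\text{on $[0,\Theta]$, for all }j\geqslant1 .
\end{equation*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:series}]
By analyticity of \eqref{IC}, we have $N_j(0)\leqslant\eta^{pj}\leqslant R^j$ for a suitable $p\geqslant1$. We apply Proposition~\ref{pro:upper} to each harmonic of $V_j$, with the same value $\eps=\gamma\eta^{-1/2}$ for all of them. For $j>J$, the rate is at most $C_0(\gamma j+\gamma^{-1})\sqrt\eta\leqslant j\mu/2$. The sources lose one derivative in $y$, which costs a factor $j\eta$. Increasing $p$ if necessary, we get
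\begin{equation*}
N_j(\vartheta)\leqslant\eta^p\Bigg(e^{j\mu\vartheta/2}R^j+j\int_0^\vartheta e^{j\mu(\vartheta-\vartheta')/2}\sum_{i\geqslant2}C^i\sum_{j_1+\dots+j_i=j}N_{j_1}\cdots N_{j_i}\,\ud\vartheta'\Bigg).
\end{equation*}
The factor $j$ is absorbed by the integration, since
\begin{equation*}
j\int_0^\vartheta e^{j\mu(\vartheta-\vartheta')/2}e^{j\mu\vartheta'}\,\ud\vartheta'\leqslant\frac2\mu\, e^{j\mu\vartheta}\leqslant e^{j\mu\vartheta}.
\end{equation*}
By induction, $N_j\leqslant d_j(Re^{\mu\vartheta})^j$ for all $j$, where
\begin{equation*}
d_j=\eta^p\Bigg(1+\sum_{i\geqslant2}C^i\sum_{j_1+\dots+j_i=j}d_{j_1}\cdots d_{j_i}\Bigg).
\end{equation*}
Let $z=\eta^{-3p}$ and $S_n=\sum_{j\leqslant n}d_jz^j$. Then $S_n\leqslant\eta^p\big(2z+\sum_{i\geqslant2}(CS_{n-1})^i\big)$. For large $\eta$, this gives $S_n\leqslant3\eta^{-2p}\leqslant1$ for all $n$. Hence $d_j\leqslant\eta^{3pj}$.
\end{proof}

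The following consequence will be used twice. Suppose that $N_j\leqslant\hat R^j$ on $[0,\vartheta_*]$ for all $j$, and that $|\delta|\hat R$ is small. Then the series converges on $\cD_{\vartheta_*}\times\T$, and also for $|\mathrm{Im}\,y|\leqslant1/\eta$. Its sum solves \eqref{S}--\eqref{IC}. Expressing the derivatives in $\vartheta$ by the equations, we obtain
\begin{equation}\label{close}
\|\sv\|_{C^3(\cD_{\vartheta_*}\times\T)}\leqslant C|\delta|\hat R .
\end{equation}
If $c'(\bar u)\ne0$ on $\cD_{\vartheta_*}$, Proposition~\ref{pro:euler} applies and yields a characteristic solution.

\subsection{Stability below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:planar}, $\bar t\leqslant\vartheta\leqslant(1+2c_2\eps_0)\bar t$. So we can choose $\eps_0$ and $\Theta$ such that $\bar t>T$ on the upper boundary of $\cD_\Theta$, and $c'(\bar u)\neq0$ on $\cD_\Theta$.

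Take $\gamma=J=1$. Proposition~\ref{pro:upper} gives $N_1\preceq e^{2C_0\sqrt\eta\,\vartheta}$. Lemma~\ref{lem:series} then gives, for some $p$,
\begin{equation}\label{rough}
N_j(\vartheta)\leqslant\left(\eta^pe^{4C_0\sqrt\eta\,\vartheta}\right)^j\qquad\text{for all }j\geqslant1 .
\end{equation}
Let $\beta=4C_0\Theta+4$ and $\delta=e^{-\beta\sqrt\eta}$. We obtain a characteristic solution with $\|\sv\|_{C^3}\leqslant e^{-3\sqrt\eta}$, and its domain contains $[0,T]\times\T^2$. Since $\bar u$ is H\"older continuous with exponent $1/2$, we have $\|u-\bar u\|_{L^\infty}\leqslant C\|\sv\|_{C^0}^{1/2}\leqslant e^{-\sqrt\eta}$.
\end{proof}

\subsection{Nonlinear instability}

The upper and lower bounds on the linear growth have different constants, so the first term of the series need not dominate. We get around this by selecting the largest among a fixed number of terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
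We may assume $k\geqslant7$. Let $\cD$ be as in Section~\ref{sec:lower}, and let $\mathbf w$ be given by Proposition~\ref{pro:lower}. Fix $\gamma\in(0,1]$ with $4C_0\gamma\Theta\leqslant\alpha_0/2$, and let $J$ and $\mu$ be as in Lemma~\ref{lem:series}. The estimates below use only $\|\mathbf w\|_{H^7}\leqslant1$, so their exponents do not depend on $k$.

\textbf{Step 1. The dominant term.} Expand $G^y=\sum_{j\geqslant1}\delta^jG_j$. Let $\phi_j$ be the function associated with $V_j$ in \eqref{L}. Then $G_j$ is the sum of $D\phi_j$ and of products of terms of lower order. In particular, $G_1=-\eta\phi\sin(\eta y)$. Define
\begin{equation*}
R_0=\max_{1\leqslant j\leqslant J}\ \max_{\cD\times\T}\ e^{-\mu\vartheta}|G_j|^{1/j}.
\end{equation*}
By Proposition~\ref{pro:lower} and the choice of $\gamma$, we have $R_0\geqslant e^{\alpha_0\sqrt\eta/2}$. Let the maximum be attained at an index $j_*$ and a point $P_*$, at level $\vartheta_*$. Set $R_*=R_0e^{\mu\vartheta_*}$, so that $|G_{j_*}(P_*)|=R_*^{j_*}$. By \eqref{rough}, whose proof applies on the present domain, $\vartheta_*$ is bounded below by a positive constant.

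We claim that, for $j\leqslant J$ and $\vartheta\leqslant\Theta$,
\begin{equation*}
\|\sv_j\|_{C^5(\cD_\vartheta\times\T)}\preceq(R_0e^{\mu\vartheta})^j .
\end{equation*}
We argue by induction on $j$, and apply Lemma~\ref{lem:reg} on $\cD_\vartheta$ to each harmonic of $V_j$. The initial values are $\preceq1$. The sources and the difference $G_j-D\phi_j$ are controlled by the induction hypothesis, since each derivative in $y$ costs at most $J\eta$. The term $(l\eta)^2\phi$ in that lemma is bounded by $J\eta\sup|D\phi_j|$, and $|G_j|\leqslant(R_0e^{\mu\vartheta})^j$ by definition. This proves the claim.

Lemma~\ref{lem:series} now applies, with $R$ equal to $R_0$ times a power of $\eta$. Since $G^y$ is an analytic function of $\sv$, there is $p_1$ such that
\begin{equation}\label{alltm}
N_j+|G_j|\leqslant(\eta^{p_1}R_*)^j\qquad\text{on }\cD_{\vartheta_*}\times\T,\text{ for all }j\geqslant1 .
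\end{equation}

\textbf{Step 2. Choice of the amplitude.} Set $L=p_1(J+1)+1$ and $\delta_*=\eta^{-L}/R_*$. For $0\leqslant\delta\leqslant\delta_*$, we obtain a characteristic solution on $\cD_{\vartheta_*}\times\T$, with $\|\sv\|_{C^3}\leqslant C/\eta$ by \eqref{close}. Its domain $\Omega$ lies in $\{t\leqslant T\}$, because $\bar t\leqslant\Theta<T$. The perturbation $\delta\mathbf w$ has $H^k$ norm at most $e^{-\alpha\sqrt\eta}$, with $\alpha=\alpha_0/2$.

All norms are equivalent on polynomials of degree at most $J$. So there is $\delta\in[0,\delta_*]$ such that
\begin{equation*}
\Big|\sum_{j\leqslant j_*}\delta^jG_j(P_*)\Big|\geqslant c_*\delta_*^{j_*}|G_{j_*}(P_*)|=c_*\eta^{-Lj_*}.
\end{equation*}
By \eqref{alltm}, the rest of the series is at most $2\eta^{(p_1-L)(j_*+1)}\leqslant2\eta^{-Lj_*-1}$. For this value of $\delta$ we therefore have
\begin{equation}\label{Glarge}
|G^y(P_*)|\geqslant\theta:=\eta^{-LJ-1}.
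\end{equation}
In particular $\|DZ\|_{L^\infty}\geqslant c_*\theta$. The function $DZ$ has period $2\pi/\eta$ and zero mean in $y$. Hence $\|D^mZ\|_{L^\infty}\geqslant\eta$ for every fixed $m\geqslant LJ+4$, if $\eta$ is large.

\textbf{Step 3. Return to the variables $(t,x,y)$.} Here $a_\pm,b_\pm$ refer to $V$, whose derivatives of order at most three are bounded. We have $|G^y|\leqslant C(|a_+|+|a_-|)$. By \eqref{Glarge}, there is a ball $\mathcal B\subset\cD_{\vartheta_*}\times\T$ of radius $c_*\theta$ on which $|G^y|\geqslant\theta/2$ and, say, $|a_-|\geqslant c_*\theta$. The case of $a_+$ is symmetric.

Where $a_+$ is small, $|b_+|$ is bounded below. So is $|\ell_+|$, by \eqref{H} and the smallness of $\sv$. At such points of $\mathcal B$, \eqref{sigma} gives
\begin{equation*}
|\partial_-a_+|=|\sigma a_-|\geqslant c_*\theta^2-C|a_+| .
\end{equation*}
Consequently, $\mathcal B$ contains a ball of radius $c_*\theta^3$ on which $|a_+|\geqslant c_*\theta^3$. On this ball the Jacobian of $(t,x,y)$ is at least $c_*\theta^8$. By the inverse function theorem, the image of the ball contains a cube of side $\theta^{C_1}$, for an absolute constant $C_1$.

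On this cube, $u_y=G^y/(a_+a_-)$ has a constant sign and $|u_y|\geqslant c_*\theta$. Since $\bar u$ does not depend on $y$, we conclude that $\|u-\bar u\|_{L^1(\Omega)}\geqslant c_*\theta^{1+4C_1}$. This is at least $\eta^{-m}$ if $m$ is large enough.
\end{proof}

\appendix

\section{Reformulation of the problem}\label{app}

\paragraph{From $u$ to $V$.} Suppose that $(X,Y,y)$ are coordinates, and write $\partial_\pm Z$ as in \eqref{Sa}, with $a_\pm\neq0$. The covector $\mathbf n_\pm=\ud x-\lambda_\pm\ud t-p_\pm\ud y$ annihilates $\partial_\pm$ and $D$. Hence
\begin{equation*}
\ud X=\frac{\mathbf n_-}{\Lambda a_+^2},\qquad\ud Y=-\frac{\mathbf n_+}{\Lambda a_-^2},
\end{equation*}
and the absolute value of the Jacobian of $(t,x,y)$ is $\sJ=\Lambda a_+^2a_-^2$. The chain rule gives the formulas for $G^t,G^x,G^y$.

Let $g$ be the bilinear form on covectors associated with the symbol $\zeta_t^2-c^2\zeta_x^2-c^2\zeta_y^2$. The covectors $\mathbf n_\pm$ are null for $g$ exactly when $\lambda_\pm$ solve \eqref{roots}. In that case, using $g(\mathbf n_+-\mathbf n_-,\mathbf n_+-\mathbf n_-)=\kappa\Lambda^2$, we find
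\begin{equation*}
g(\ud X,\ud Y)=\frac{\kappa}{2a_+^2a_-^2},\qquad g(\ud X,\ud y)=\frac{c^2p_-}{\Lambda a_+^2},\qquad g(\ud Y,\ud y)=-\frac{c^2p_+}{\Lambda a_-^2}.
\end{equation*}
Differentiating \eqref{roots} gives
\begin{equation*}
\pm\kappa\Lambda\,\ud\lambda_\pm=2cc'(1+p_\pm^2)\,\ud u+2c^2p_\pm\left(\ud(Dx)-\lambda_\pm\ud(Dt)\right).
\end{equation*}
With \eqref{Sa}, this yields $\partial_\pm\lambda_\mp=a_\pm\ell_\pm$. The compatibility condition $\partial_-E_+=\partial_+E_-$ is then equivalent to \eqref{Sb}, with $\sigma$ given by \eqref{sigma} and $\rho$ arbitrary.

If we assume only \eqref{Sb} and $\partial_+Z=E_+$, the same computation shows that the defect $\mathsf d=\partial_-Z-E_-$ satisfies
\begin{equation}\label{defect}
\partial_+\mathsf d=\left(0,\ a_+^2\left(\frac{\partial\lambda_+}{\partial u}\mathsf d^u+\frac{\partial\lambda_+}{\partial(Dt)}D\mathsf d^t+\frac{\partial\lambda_+}{\partial(Dx)}D\mathsf d^x\right),\ 0\right).
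\end{equation}
By \eqref{IC}, $\mathsf d$ vanishes on the initial line. The last two coefficients in \eqref{defect} vanish when $Dt=Dx=0$.

It remains to choose $\rho$. In the new coordinates, the vector field $\sJ\,(u_t,-c^2\nabla u)$ has the components
\begin{equation*}
\Pi^\pm=\tfrac12\kappa\Lambda a_\mp b_\mp\pm c^2a_\mp^2p_\mp Du,\qquad\Pi^y=-c^2\Lambda a_+a_-G^y .
\end{equation*}
Equation \eqref{VWE} reads $u_{tt}-\mathrm{div}(c^2\nabla u)+cc'|\nabla u|^2=0$. Multiplied by $\sJ$, it becomes
\begin{equation}\label{div}
\partial_+\Pi^++\partial_-\Pi^-+D\Pi^y+cc'\Lambda\left((G^x)^2+(G^y)^2\right)=0 .
\end{equation}
We replace the derivatives $\partial_\pm$ by their values from \eqref{S}. The left-hand side then takes the form $\kappa\Lambda a_+a_-\rho+\mathcal N$. The expression $\mathcal N$ is analytic in $(u,DZ,a_\pm,b_\pm)$, polynomial in $a_\pm$, and affine in the $D$-derivatives of these quantities.

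Regard all these quantities and their $D$-derivatives as independent variables, and set $a_+=0$. The four terms of \eqref{div} become
\begin{equation*}
\tfrac12\kappa\Lambda\sigma a_-b_++c^2a_-^2b_+p_-Da_+,\qquad\tfrac12\kappa\Lambda\sigma a_-b_+,\qquad c^2a_-^2b_+p_-Da_+,\qquad\frac{cc'}{\Lambda}(1+p_-^2)a_-^2b_+^2 .
\end{equation*}
Their sum is zero, because $\sigma=a_-\ell_+/(2\Lambda)$ in this case. By the symmetry $x\mapsto-x$, the expression $\mathcal N$ also vanishes for $a_-=0$. So it is divisible by $a_+a_-$, and we define
\begin{equation*}
\rho=-\frac{\mathcal N}{\kappa\Lambda a_+a_-}.
\end{equation*}
With this choice, \eqref{div} holds at every point for every $C^2$ solution of \eqref{S}.

If all $D$-derivatives vanish, then $\sigma=-h\Sigma$ and
\begin{equation*}
\mathcal N=2c'a_+a_-b_+b_--\tfrac{c'}2\Sigma^2+\tfrac{c'}2(a_-b_+-a_+b_-)^2=0.
\end{equation*}
The only part of $\mathcal N$ that is linear in $D$-derivatives comes from $D\Pi^y$. This proves \eqref{structure}.

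\paragraph{From $V$ to $u$.}

\begin{proof}[Proof of Proposition~\ref{pro:euler}]
Write $\Psi=(t,x,y)$, a function of $(X,Y,y)$.

\textbf{Step 1. The function $u$.} Fix $y$, and work in the $(X,Y)$ plane. Any two points of $\cD_\Theta$ can be joined in $\cD_\Theta$ by a path on which $X$ and $Y$ are both monotone. If they vary in the same sense, then $|\ud t|=a_+^2|\ud X|+a_-^2|\ud Y|$ and $t$ is monotone. Otherwise $|\ud x|\geqslant c_*(a_+^2|\ud X|+a_-^2|\ud Y|)$ and $x$ is monotone. In both cases, the increments between the two points satisfy
\begin{equation*}
\int\left(a_+^2|\ud X|+a_-^2|\ud Y|\right)\leqslant C\left(|\Delta t|+|\Delta x|\right).
\end{equation*}
Thus the fibres of $\Psi$ are connected. By the Cauchy--Schwarz inequality, $|\Delta u|\leqslant C(|\Delta t|+|\Delta x|)^{1/2}$ locally. Since $Z$ is Lipschitz in $y$, the component $u$ defines a $C^{1/2}$ function of $(t,x,y)$.

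Along a level curve of $\vartheta$ we have $|\ud t|\leqslant C|\ud x|$. Its image is therefore a graph over $(x,y)$, which depends continuously on $\vartheta$. This graph is non-decreasing in $\vartheta$. Indeed, two points with the same $x$ either have the same image, or are joined by a path on which $X$ and $Y$ vary in the same sense. So the image of $\Psi$ is a domain $\Omega$ of the required form. The map $\Psi$ is injective on $\{\sJ>0\}$, and the image of $\{\sJ=0\}$ has measure zero. This step does not use $c'\neq0$.

\textbf{Step 2. The degenerate set.} Almost everywhere on $\{a_+=0\}$ we have $\partial_-a_+=Da_+=0$. Then \eqref{Sb} and \eqref{sigma} give $c'a_-^2b_+=0$, hence $a_-=0$. By symmetry,
\begin{equation}\label{degenerate}
a_+=a_-=0\quad\text{and}\quad G^t=G^x=G^y=0\qquad\text{almost everywhere on }\{\sJ=0\}.
\end{equation}

\textbf{Step 3. The energy current.} In the new coordinates, $\sJ\,(e,-c^2u_t\nabla u)$ has the components
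\begin{equation*}
\mathcal J^\pm=\pm\left(\tfrac12\kappa\lambda_\pm b_\mp^2+c^2a_\mp b_\mp Dx\,Du-\tfrac12c^2\lambda_\mp a_\mp^2(Du)^2\right),\qquad\mathcal J^y=-c^2\Lambda G^tG^y .
\end{equation*}
These are $C^1$ functions. On $\{\sJ>0\}$, the function $u$ is a classical solution by \eqref{div}, so the divergence of $\mathcal J$ vanishes. By continuity, it vanishes on the closure of this set. In the interior of $\{\sJ=0\}$ we have $a_\pm=0$ by \eqref{degenerate}. There $\partial_\pm(u,Dt,Dx,b_\mp)=0$, and the divergence vanishes as well.

\textbf{Step 4. The weak formulations.} The rows of the cofactor matrix of $\Psi$ are divergence-free. Testing them against $u\,\varphi\circ\Psi$, we find that the distributional gradient of $u$ is $(G^t,G^x,G^y)/(a_+a_-)$. Its square has integral at most $\int\Lambda|(G^t,G^x,G^y)|^2<\infty$, so $u\in H^1(\Omega)$.

Finally, we multiply \eqref{div} and the conservation law of Step~3 by $\varphi\circ\Psi$, and integrate by parts. The images of $\Pi$ and $\mathcal J$ under the differential of $\Psi$ are, respectively, linear and quadratic in $(G^t,G^x,G^y)$. So, by \eqref{degenerate}, the set $\{\sJ=0\}$ does not contribute. On the initial line, \eqref{IC} gives $\Pi^++\Pi^-=u_1$ and $\mathcal J^++\mathcal J^-=e_0$. Changing variables on $\{\sJ>0\}$, we obtain the two identities of Definition~\ref{def:cons}.
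\end{proof}

\end{document}
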